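\documentclass{amsart}
\usepackage{amssymb,array}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ss}{\mathrm{SS}}
\newcommand{\Ssp}{\mathrm{SSp}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\arraystretch}{1.3}

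\title{On supersingular abelian varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xue, Yang, Yu and Zheng counted the superspecial abelian surfaces over a finite field $\F_q$. We drop the superspecial hypothesis and compute the size of every supersingular isogeny class of abelian surfaces over every finite field. The problem is first turned into a count of orbits on projective lines, which is then carried out case by case. For supersingular abelian varieties of any dimension $d$, we find the main term of their number as the degree of the field grows. We also prove that, for all but finitely many $q$, this number is $q^{(1/2+o(1))d^2}$ as $d\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $q=p^a$ and $k=\F_q$. An abelian variety over $k$ is \emph{supersingular} (resp.\ \emph{superspecial}) if over $\bar k$ it becomes isogenous (resp.\ isomorphic) to a product of supersingular elliptic curves. We write $\Ss_d(k)\supseteq\Ssp_d(k)$ for the corresponding sets of $k$-isomorphism classes in dimension $d$.

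Xue, Yang and Yu computed $|\Ssp_2(k)|$ for odd $a$ in \cite{XYY1} and for even $a$ in \cite{XYY2}. The even degree proofs for $p\le5$ were completed by Xue, Yu and Zheng \cite{XYZ}. Both \cite{XYY2} and \cite{XY} present this count as a step toward that of all supersingular surfaces. Xue and Yu \cite[Theorem 4.4]{XY} settled one isogeny class, namely that of the Weil number $\sqrt q$ with $a$ odd. In this paper we treat all the isogeny classes.

The starting point is a reduction that rests on Oort's work \cite{Oort} and was used in \cite{XY} for the class just mentioned. If $Y$ is a superspecial surface, a line $x\subset\Lie Y$ is tangent to a unique subgroup scheme $\alpha_x$ of order $p$. Let $\Omega(Y)$ be the set of $k$-rational lines $x$ such that $Y/\alpha_x$ is not superspecial.

\begin{prop}\label{prop:red}
The rule $(Y,x)\mapsto Y/\alpha_x$ gives a bijection
\[
\coprod_{Y\in\Ssp_2(k)}\Aut(Y)\backslash\Omega(Y)\longrightarrow\Ss_2(k)\smallsetminus\Ssp_2(k).
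\]
\end{prop}

The work lies in finding how $\Aut(Y)$ acts on $\Lie Y$ for every $Y$. This leads to our first main result.

\begin{thm}\label{thm:surf}
For every finite field $k$, the number of non-superspecial members of each supersingular isogeny class of abelian surfaces over $k$ is given by Theorems~\ref{thm:even} and~\ref{thm:odd}. Together with the superspecial count, this gives an explicit formula for $|\Ss_2(k)|$.
\end{thm}

For example, $|\Ss_2(\F_q)|=15q/2+8$ if $q$ is an odd power of $2$.

In higher dimensions, \cite{XYY2} asks for main terms of the superspecial count instead of exact formulas. Our second main result supplies them for the supersingular count.

\begin{thm}\label{thm:high}
{\rm(1)} Fix $p$, an integer $d\ge2$ and the parity of $a$. As $a\to\infty$,
\[
|\Ss_d(\F_q)|=c\,q^{d(d-1)/2}\bigl(1+O(1/q)\bigr),
\]
where $c$ is the positive rational number defined in \eqref{eq:c}.

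{\rm(2)} Let $\cI\subset\Ss_d(\F_q)$ be an isogeny class whose endomorphism algebra has dimension $e$ over $\Q$. Then, with an absolute implied constant,
\[
\log_q|\cI|=d^2/2+O(d\sqrt e).
\]

{\rm(3)} There is a constant $q_0$ such that for every fixed $q\ge q_0$,
\[
|\Ss_d(\F_q)|=q^{(1/2+o(1))d^2}\qquad(d\to\infty).
\]
For $q<q_0$ the same lower bound holds, and $|\Ss_d(\F_q)|\le(16q)^{(1/2+o(1))d^2}$.
\end{thm}

The closest earlier result to (2) and (3) is the bound $p^{O(d^2)}$ of Lipnowski and Tsimerman \cite{LT} for the number of all $d$-dimensional abelian varieties over $\F_p$. We have not computed $q_0$, and we do not know whether the exponent $1/2$ is correct for the finitely many smaller fields. Nor do we determine the growth of $|\Ssp_d(k)|$ in $d$.

Section~\ref{sec:lines} proves Proposition~\ref{prop:red}, and Section~\ref{sec:formulas} states the formulas for surfaces. They are computed in Sections~\ref{sec:iso}--\ref{sec:odd}. Section~\ref{sec:high} proves Theorem~\ref{thm:high}.

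\section{Lines in tangent spaces}\label{sec:lines}

\subsection{Superspecial varieties and lattices}\label{sec:lat}
We recall the descent description from \cite[\S6]{XYY1} and \cite[\S2]{XYY2}. Fix an elliptic curve $E/\F_p$ whose Frobenius $\Pi$ satisfies $\Pi^2=-p$. Put $\cO=\End(E_{\bar k})$. Its action on $\Lie E$ identifies $\cO/\Pi\cO$ with $\F_{p^2}\subset\bar k$.

To a superspecial $Y/k$ attach the right $\cO$-lattice $\Lambda=\Hom(E_{\bar k},Y_{\bar k})$ and the $\F_{p^2}$-space $T=\Lambda/\Lambda\Pi$. Then $T\otimes\bar k=\Lie Y_{\bar k}$. If $\pi$ is the Frobenius endomorphism of $Y$, the Frobenius element of the Galois group acts on $\Lambda$ by $f\mapsto\pi f\Pi^{-a}$. Write
\[
\pi=(-p)^{a/2}\gamma\quad(a\text{ even}),\qquad
\pi=(-p)^{(a-1)/2}\varpi,\quad\gamma=-\varpi^2/p\quad(a\text{ odd}).
\]
In both cases $\gamma$ is a central element of finite order in $\Aut(Y)$. By descent, giving $Y$ is the same as giving $(\Lambda,\gamma)$ for even $a$, and $(\Lambda,\varpi)$ with $\varpi\Lambda=\Lambda\Pi$ for odd $a$. So the category of superspecial varieties, together with the Galois action on $T$, depends only on the parity of $a$.

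For odd $a$, let $Y_0/\F_p$ correspond to $Y$. Its Frobenius is $\varpi$, whose characteristic polynomial we denote by $f$. Suppose that $f$ has no real root. Then the varieties $Y_0$, with their endomorphism rings, correspond to the lattices $L$ over
\[
R=\Z[\varpi,\gamma]
\]
in the $\Q[\varpi]$-module with characteristic polynomial $f$; see \cite[Theorem 3.1]{Yu} and \cite[\S5]{XYY1}. Here $L\otimes\Z_p$ is the covariant Dieudonn\'e module, so $\Lie Y_0=L/\varpi L$.

\subsection{Non-special lines}
Let $Y$ be a superspecial surface. Call a line of $T\otimes\bar k$ \emph{special} if it comes from a line of $T$. We use two facts from \cite{Oort}. First, $Y/\alpha_x$ is superspecial exactly when $x$ is special. Second, a supersingular surface that is not superspecial has a unique subgroup scheme of order $p$, and the quotient by it is superspecial.

\begin{proof}[Proof of Proposition~\ref{prop:red}]
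Let $X$ be supersingular but not superspecial, and apply the second fact to its dual. This shows that there is an isogeny $Y\to X$ of degree $p$, unique up to unique isomorphism, and that $Y$ is superspecial. The isogeny is defined over $k$, and its kernel is $\alpha_x$ for some $x\in\Omega(Y)$. By uniqueness, isomorphisms between such surfaces $X$ correspond to isomorphisms between the pairs $(Y,x)$.
\end{proof}

Let $G_Y$ be the image of $\Aut(Y)$ in $\PGL(T)$, and put $\nu(Y)=|G_Y\backslash\Omega(Y)|$. Let $s$ be the number of $\gamma$-stable lines in $T$ if $a$ is even, and in the $\F_p$-space $\Lie Y_0$ if $a$ is odd.

\begin{lem}\label{lem:free}
We have $|\Omega(Y)|=q+1-s$. If all elements of $\Aut(Y)$ have their eigenvalues on $T$ in $\F_{p^2}$, then
\begin{equation}\label{eq:free}
\nu(Y)=(q+1-s)/|G_Y|.
\end{equation}
This is always so for odd $a$, and then $G_Y$ is the image of $\Aut(Y_0)$ in $\PGL(\Lie Y_0)$.
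\end{lem}

\begin{proof}
There are $q+1$ rational lines, and the special ones among them are the Galois-stable lines of $T$. For even $a$ there are $s$ of these. For odd $a$ we may count them with $a=1$. The $p^2$-Frobenius then acts on $T\otimes\bar k$ as $\gamma\otimes\mathrm{Fr}_{p^2}$, and a line is special exactly when it is stable under $1\otimes\mathrm{Fr}_{p^2}$. So an $\F_p$-rational line is special exactly when it is $\gamma$-stable.

A non-scalar element with eigenvalues in $\F_{p^2}$ fixes only special lines. Under the hypothesis, $G_Y$ therefore acts freely on $\Omega(Y)$. For odd $a$ we have $T\otimes\bar k=\Lie Y_0\otimes\bar k$, so all characteristic polynomials lie in $\F_p[x]$.
\end{proof}

\section{The cardinality of $\Ss_2(\F_q)$}\label{sec:formulas}

\subsection{The general strategy}
In each isogeny class we list the superspecial surfaces $Y$, determine $s$ and $G_Y$, and add up the numbers $\nu(Y)$. Call the sum $\nu$. Put
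\[
\chi_3=\Bigl(\frac{-3}p\Bigr),\qquad\chi_4=\Bigl(\frac{-4}p\Bigr),\qquad e_n=1-\chi_n.
\]

For even $a$ we label the classes as in \cite{XYY2}. A class has \emph{type} $n$ or $(n_1,n_2)$ if the minimal polynomial of $\gamma$ is $\Phi_n$ or $\Phi_{n_1}\Phi_{n_2}$. Here $n\in\{1,2,3,4,5,6,8,10,12\}$ and $n_i\in\{1,2,3,4,6\}$. The quadratic twist $\gamma\mapsto-\gamma$ preserves $\nu$, so
\begin{equation*}
\begin{split}
|\Ss_2(k)|={}&|\Ssp_2(k)|+2\nu(1)+2\nu(3)+\nu(4)+2\nu(5)+\nu(8)+\nu(12)\\
&+\nu(1,2)+2\nu(2,3)+2\nu(2,4)+2\nu(2,6)+2\nu(3,4)+\nu(3,6).
\end{split}
\end{equation*}
For odd $a$ we label the classes by $f$. The simple classes are listed in \cite[\S3]{XYY1}, and $|\Ss_2(k)|=|\Ssp_2(k)|+\sum_f\nu(f)$.

\subsection{Explicit formulas}
For even $a$, put $g_p=|\PSL_2(\F_{p^2})|=(p^6-p^2)/\gcd(2,p-1)$ and
\[
S=\begin{cases}(q-p^2)/g_p&\text{if }4\nmid a,\\1+(q-p^4)/g_p&\text{if }4\mid a.\end{cases}
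\]
For $p\nmid n$, let $r_{n,t}$ be the order, modulo any prime above $p$, of the following group of units of $\Z[\zeta_n]$:
\begin{gather*}
U_{5,2}=U_{5,3}=\Bigl\langle\zeta_5,-\tfrac{3+\sqrt5}2\Bigr\rangle,\\
U_{8,3}=\langle i,3+2\sqrt2\rangle,\qquad U_{8,5}=\langle-1,3+2\sqrt2\rangle,\qquad U_{8,7}=\langle i\rangle,\\
U_{12,5}=\langle\zeta_3,-2-\sqrt3\rangle,\qquad U_{12,7}=\langle-1,i(2+\sqrt3)\rangle,\qquad U_{12,11}=\langle\zeta_{12}\rangle.
\end{gather*}

\begin{thm}\label{thm:even}
Let $a$ be even. Then $\nu(1)=S$. For $n\in\{3,4\}$, with $w_3=3$ and $w_4=2$,
\[
\nu(n)=e_nS+\frac{q-1}{w_n(p+\chi_n)}\quad(p\nmid n),\qquad
\nu(n)=\frac{q-p^2}{p^3-p}+\frac q{p^2}\quad(p\mid n).
\]
For $n\in\{5,8,12\}$,
\[
\nu(n)=\begin{cases}
0&\text{if }p\equiv1\pmod n,\\
2(q-1)\sum_{t\in(\Z/n)^\times\smallsetminus\{1,p\}}r_{n,t}^{-1}&\text{if $p$ has order $2$ modulo }n,\\
2(q+1)/5&\text{if }n=5,\ p\equiv\pm2\pmod5,\ 4\nmid a,\\
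2(q+9)/5&\text{if }n=5,\ p\equiv\pm2\pmod5,\ 4\mid a,\\
q/p&\text{if }(n,p)=(5,5)\text{ or }(8,2),\\
2q/p^2+(q-1)/(p+1)&\text{if }n=12,\ p\le3.
\end{cases}
\]
The non-isotypic terms are as follows.
\[
\begin{array}{c|c|c|c}
&p\ge5&p=3&p=2\\\hline
\nu(1,2)&(q-1)\bigl(\frac{(p-1)^2}{18}+\frac{2e_3}9+\frac{e_4}4\bigr)&q-1&(11q-20)/12\\
\nu(2,3)&(q-1)e_3(p+7)/72&(q-1)/4&2(q-1)/3\\
\nu(2,4)&(q-1)e_4(p+2)/12&q-1&(7q-16)/12\\
\nu(2,6)&(q-1)e_3(3p+5)/24&(25q-81)/36&4(q-1)/3\\
\nu(3,4)&(q-1)e_3e_4/12&(q-1)/2&2(q-1)/3\\
\nu(3,6)&(q-1)e_3&q-1&3q-4
\end{array}
\]
\end{thm}

Let $h(m)$ be the class number of $\Q(\sqrt m)$. For square-free $m>1$ with $m\equiv1\pmod4$, put $u_m=[O_{\Q(\sqrt m)}^\times:\Z[\sqrt m]^\times]$. For $p\ge5$, define
\[
(\lambda,\beta,\kappa_p,\kappa_{-p})=\begin{cases}
\bigl(1+15(2-(\frac2p))/u_p,\ 2,\ 1+3/u_p,\ 1\bigr)&\text{if }p\equiv1\pmod4,\\
\bigl(1,\ 4-(\frac2p),\ 1,\ 1+3/u_{3p}\bigr)&\text{if }p\equiv3\pmod4.
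\end{cases}
\]

\begin{thm}\label{thm:odd}
Let $a$ be odd. For $p\ge5$ we have
\begin{align*}
\nu\bigl((x^2-p)^2\bigr)&=\tfrac12\lambda(q-p)\,h(p)\,\zeta_{\Q(\sqrt p)}(-1),\\
\nu\bigl((x^2+p)^2\bigr)&=\beta\,h(-p)\,(q-p)/(p^3-p),\\
\nu(x^4+p^2)&=\tfrac14(q-\chi_4)\,h(2p)h(-2p),\\
\nu(x^4+mx^2+p^2)&=\tfrac16\kappa_m(q-\chi_3)\,h(m)h(-3m)\qquad(m=\pm p).
\end{align*}
All other classes appear in the next table, where $o$ is the number of superspecial members of each class.
\[
\begin{array}{c|l|c|c}
p&f&o&\nu\\\hline
2&(x^2\pm2)^2,\quad(x^2\pm2x+2)^2&1&(q-2)/6\\
&x^4\pm2x^2+4,\quad x^4+2x^2+4\pm(2x^3+4x)&1&(q+1)/3\\
&(x^2+2)(x^2\pm2x+2)&2&(3q-4)/2\\
&x^4+4&4&(5q-8)/2\\\hline
3&(x^2-3)^2&2&(q-3)/6\\
&(x^2+3)^2&3&(q-3)/8\\
&(x^2\pm3x+3)^2&1&(q-3)/24\\
&x^4+9&2&(q+1)/2\\
&x^4+3x^2+9&2&(7q-9)/12\\
&(x^2+3)(x^2\pm3x+3),\quad x^4-3x^2+9&4&(5q-9)/3\\\hline
5&x^4+15x^2+25\pm(5x^3+25x)&1&q/5
\end{array}
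\]
\end{thm}

\begin{cor}
For even $a$ we have $|\Ss_2(\F_q)|=qp^2/18+O(qp)$. The proportion of $\Ss_2(\F_q)$ with normalized Weil numbers $(1,1,-1,-1)$ tends to $1$ as $p\to\infty$, uniformly in $a\ge2$.
\end{cor}

\begin{proof}
For even $a$, we have $|\Ssp_2(k)|=O(p^2)$ by \cite{XYY2}, and every term other than $\nu(1,2)$ is $O(qp)$. For odd $a\ge3$, the functional equation gives $\zeta_{\Q(\sqrt p)}(-1)\gg p^{3/2}$, so the class $(x^2-p)^2$ has $\gg qp^{3/2}$ members. The other classes have $O(qp\log^2p)$ members, since $h(m)\ll|m|^{1/2}\log|m|$.
\end{proof}

Karemaker and Pries \cite{KP} ask whether these Weil numbers form the majority among principally polarized supersingular surfaces. The unpolarized superspecial analogue is proved in \cite[\S3.2]{XYY2}, where the extension given by the corollary is suggested.

\begin{rem}
For $q=2,3,4,5,8,9$ the formulas give $|\Ss_2(\F_q)|=23,32,89,27,68,121$. Section~\ref{sec:odd} yields $|\Ssp_2(\F_3)|=23$ and $|\Ssp_2(\F_5)|=13$. Each of these is one more than the total printed in the arXiv version of \cite{XYY1}. Our arguments do not use those totals.
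\end{rem}

\section{Computations of the isotypic cases in even degree}\label{sec:iso}

Let $Y$ have type $n$, and put $A=\Z[\zeta_n]$. The order $\End(Y)$ is maximal away from $p$. By \cite[\S4]{XYY2} and \cite[\S3]{XYZ}, the surface $Y$ is determined by the $(A_p,\cO_p)$-lattice $\Lambda_p$. When $p\mid n$, there are $2,2,1,1,3$ surfaces for $n=3,4,5,8,12$ respectively.

Suppose that $A_p$ contains $\Z_{p^2}$. Choose a copy of $\Z_{p^2}$ in $\cO_p$ normalized by $\Pi$. Then $\Lambda_p=\Lambda^0\oplus\Lambda^1$, where the two actions of $\Z_{p^2}$ agree on $\Lambda^0$ and are conjugate on $\Lambda^1$. Thus $\Lambda_p$ amounts to an arbitrary chain of $A_p$-lattices $\Lambda^0\supset\Lambda^1\Pi\supset p\Lambda^0$, and
\begin{equation}\label{eq:chain}
T=T^0\oplus T^1,\qquad T^0=\Lambda^0/\Lambda^1\Pi,\quad T^1=\Lambda^1/\Lambda^0\Pi.
\end{equation}

\begin{prop}
The formulas for $\nu(1)$, $\nu(3)$ and $\nu(4)$ hold.
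\end{prop}

\begin{proof}
By strong approximation, the closure of $\Aut(Y)$ in $\End(Y)_p^\times$ consists of the elements of reduced norm $1$ if $n=1$, and of those with reduced norm in $A^\times$ if $n=3,4$.

Let $n=1$. Then $\Aut(Y)=\GL_2(\cO)$ acts on $T$ through all matrices with determinant in $\mu_{p+1}$. These determinants are squares in $\F_{p^2}$, so $G_Y=\PSL_2(\F_{p^2})$. Here $\Omega(Y)=\F_q\smallsetminus\F_{p^2}$. The group is transitive on $\F_{p^4}\smallsetminus\F_{p^2}$ and acts freely outside $\F_{p^4}$. Hence $\nu(1)=S$.

Let $n\in\{3,4\}$, so that $|A^\times|=2w_n$. If $p$ splits in $A$, there is one surface, with $\End(Y)_p=\cO_p\times\cO_p$ and $s=2$. The automorphisms act on $T$ through all diagonal matrices $(u,v)$ with $u^{p+1}=v^{-p-1}\in\mu_{2w_n}$. So $G_Y\simeq\{z:z^{p+1}\in\mu_{w_n}\}$ has order $w_n(p+1)$, and \eqref{eq:free} applies.

If $p$ is inert, there are three surfaces, with $\dim T^0=0,1,2$. For $\dim T^0=0$ or $2$, the element $\gamma$ is scalar on $T$ and $\End(Y)_p=\Mat_2(A_p)$. As before, $G_Y=\PSL_2(\F_{p^2})$ and $\nu(Y)=S$. For $\dim T^0=1$ we have $s=2$, and the automorphisms act through all diagonal matrices $(u,v^p)$ with $uv$ in the image of $A^\times$. The ratios $u/v^p=u^{p+1}(uv)^{-p}$ form the group generated by $\F_p^\times$ and $A^\times$, which has order $w_n(p-1)$.

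If $p$ ramifies, then $\zeta_n\in\cO$. One surface is $\Lambda=\cO^2$ with $\gamma=\zeta_n$. Here $s=p^2+1$, and $\Aut(Y)=\GL_2(A)$ has image $\PGL_2(\F_p)$. So $\nu(Y)=(q-p^2)/(p^3-p)$.

The other surface is $\Lambda=A\otimes\cO$. Here $T=(A/p)\otimes\F_{p^2}\simeq\F_{p^2}[t]/(t^2)$ and $s=1$, and the automorphisms act by units of this ring. The map $A^\times\to(A/p)^\times$ is onto, and the norm from $A_p\otimes\Z_{p^2}$ to $A_p$ is surjective on units congruent to $1$ modulo $p$. Hence every unit of $T$ lifts to an element with norm in $A^\times$. So $|G_Y|=p^2$ and $\nu(Y)=q/p^2$.
\end{proof}

\begin{prop}\label{prop:quartic}
The formulas for $\nu(5)$, $\nu(8)$ and $\nu(12)$ hold.
\end{prop}

\begin{proof}
There is no such surface if $p\equiv1\pmod n$. Otherwise $\Aut(Y)=A^\times$. This group is generated by the roots of unity together with $(1+\sqrt5)/2$, $1+\sqrt2$ or $1-\zeta_{12}$ respectively.

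Let $p$ have order $2$ modulo $n$. By \eqref{eq:chain}, $A$ acts on $T$ through two homomorphisms to $\F_{p^2}$ with different kernels, and each of the four possible pairs occurs once. Thus $s=2$. The two homomorphisms differ by $\sigma_t:\zeta_n\mapsto\zeta_n^t$, and each $t\ne1,p$ occurs twice. The group $G_Y$ is the reduction of the Galois-stable group $\{\sigma_t(u)/u:u\in A^\times\}$. Evaluating on the generators shows that this is $U_{n,t}$. For instance, with $\zeta=\zeta_{12}$,
\[
\frac{1-\zeta^5}{1-\zeta}=\zeta^2(2+\sqrt3),\qquad
\frac{1-\zeta^7}{1-\zeta}=i(2+\sqrt3),\qquad
\frac{1-\zeta^{11}}{1-\zeta}=-\zeta^{-1}.
\]

Let $n=5$ and $p\equiv\pm2\pmod5$. There are two surfaces, each with $T\simeq\F_{p^4}$ and $s=0$. Real units act as scalars, so $G_Y$ is generated by $\gamma$ and has order $5$. Its two fixed lines are interchanged by $1\otimes\mathrm{Fr}_{p^2}$, so they are $k$-rational exactly when $4\mid a$. Hence $\nu(Y)$ is $(q+1)/5$ if $4\nmid a$, and $2+(q-1)/5$ if $4\mid a$.

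Let $(n,p)=(5,5)$ or $(8,2)$. Then $\Lambda_p$ has rank one over the discrete valuation ring $A_p\otimes\Z_{p^2}$, so $T=\bigl(A/(1-\zeta_n)^2\bigr)\otimes\F_{p^2}$. This gives $s=1$ and $|G_Y|=p$.

Finally let $n=12$ and $p\le3$. Write $A/p=\F_{p^2}[t]/(t^2)$ with $\zeta=z(1+t)$, where $z$ has order $3$ or $4$. Then
\[
1-\zeta=(1-z)\bigl(1+\tfrac z{z-1}t\bigr).
\]
Here $1-z$ generates $\F_{p^2}^\times$ and $z/(z-1)\notin\F_p$, so $A^\times\to(A/p)^\times$ is onto. If $\dim T^0=0$ or $2$, then $T\simeq A/p$, $s=1$ and $|G_Y|=p^2$. If $\dim T^0=1$, a unit $u$ acts by $(\bar u,\bar u^p)$, so $s=2$ and $|G_Y|=p+1$.
\end{proof}

\section{Computations of the non-isotypic cases in even degree}\label{sec:non}

A surface of type $(n_1,n_2)$ contains exactly two elliptic curves $E_1,E_2$, on which $\gamma$ has order $n_1,n_2$. We use the classical list of such curves \cite{Wat}. Those with $\gamma=1$ (or $\gamma=-1$) correspond to the ideal classes of $\cO$, and satisfy $\sum|\Aut E|^{-1}=(p-1)/24$. For $p\ge5$, their automorphism groups are $\{\pm1\}$, except for $e_3/2$ curves with group $\mu_6$ and $e_4/2$ curves with group $\mu_4$. For each of the orders $3$ and $6$ there are $e_3$ curves, with group $\mu_6$. For order $4$ there are $e_4$ curves, with group $\mu_4$. When $e_n=2$, the two curves differ in the action of $\gamma$ on the tangent line.

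Call the cases $(p;n_1,n_2)=(2;1,2),(2;2,4),(2;3,6),(3;2,6)$ \emph{exceptional}. These are the cases of Theorem~\ref{thm:even} in which $p$ divides the resultant of $\Phi_{n_1}$ and $\Phi_{n_2}$.

\begin{prop}
The formulas for $\nu(n_1,n_2)$ hold in the non-exceptional cases.
\end{prop}

\begin{proof}
Here $Y$ is the quotient of $E_1\times E_2$ by the graph of a $\gamma$-equivariant isomorphism between subgroups of order prime to $p$. Let $\mathcal G$ be the set of these graphs. Besides the trivial graph, it consists of:
\begin{itemize}
\item for $(1,2)$, nine graphs of order $2$ and six isomorphisms $E_1[2]\to E_2[2]$;
\item for $(2,4)$, the three embeddings $E_2[1+\gamma]\to E_1[2]$;
\item for $(2,6)$, the eight embeddings $E_2[1+\gamma]\to E_1[3]$;
\item for $(3,6)$, the three equivariant isomorphisms $E_1[2]\to E_2[2]$.
\end{itemize}
The surfaces $Y$ correspond to the orbits of $H=\Aut E_1\times\Aut E_2$ on $\mathcal G$, and $\Aut(Y)$ is the stabilizer. We have $s=2$. The group $G_Y$ is the image of $\Aut(Y)$ under $\psi(\alpha_1,\alpha_2)=\bar\alpha_1/\bar\alpha_2$, where bars denote the actions on tangent lines. Hence
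\begin{equation}\label{eq:burn}
\frac{\nu(n_1,n_2)}{q-1}=\sum_Y\frac1{|G_Y|}=\sum_{E_1,E_2}\frac1{|H|}\sum_{h\in\ker\psi}|\mathcal G^h|.
\end{equation}

Let $p\ge5$. Then the two components of $h\in\ker\psi$ have the same order, and $|\mathcal G^h|$ is given by the following table.
\[
\begin{array}{c|cccccc}
\text{order of }h&(1,2)&(2,3)&(2,4)&(2,6)&(3,4)&(3,6)\\\hline
1,2&16&1&4&9&1&4\\
4&4&&2&&&\\
3,6&4&1&&3&&4\text{ or }1
\end{array}
\]
In the last column, each alternative occurs for two of the four pairs $(E_1,E_2)$. Put $M=(p-1)/24$. In the order of the columns, the sums \eqref{eq:burn} are
\begin{gather*}
32M^2+\tfrac{e_4}2\cdot\tfrac8{16}+\tfrac{e_3}2\cdot\tfrac{16}{36},\qquad
e_3\bigl(\tfrac{2M}6+\tfrac4{36}\bigr),\qquad
e_4\bigl(\tfrac{8M}4+\tfrac4{16}\bigr),\\
e_3\bigl(\tfrac{18M}6+\tfrac{12}{36}\bigr),\qquad
\tfrac2{24}e_3e_4,\qquad
e_3\bigl(\tfrac{24}{36}+\tfrac{12}{36}\bigr).
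\end{gather*}

For $p\le3$ there is one curve with $\gamma=1$. Its group $\cO^\times$ is $\mathrm{SL}_2(\F_3)$ if $p=2$. If $p=3$, this group has order $12$, maps onto $\GL(E[2])$, and has image $\mu_4$ in $\F_9^\times$.

For $p=2$, the types $(2,3),(2,6),(3,4)$ have $2,4,2$ surfaces, each with $|G_Y|=3$. For $p=3$, the types $(2,3),(2,4),(3,4)$ have $1,4,2$ surfaces, each with $|G_Y|=4$, and type $(3,6)$ has two surfaces with $|G_Y|=2$. For $p=3$ and type $(1,2)$, the graphs of order $1,2,4$ form one orbit each, with $|G_Y|=4,4,2$.
\end{proof}

\begin{prop}
The formulas for $\nu(n_1,n_2)$ hold in the exceptional cases.
\end{prop}

\begin{proof}
Since $\cO$ has class number one, we may identify both isotypic projections of $\Lambda$ with $\cO$. Then $\gamma$ acts by left multiplication by units $\gamma_1,\gamma_2$, taken up to conjugacy. The resultant is a power of $p$, so
\[
\Lambda=\{(x,y)\in\cO^2:y\equiv ux\bmod\Pi^j\},\qquad u\in(\cO/\Pi^j)^\times,\quad\gamma_2u=u\gamma_1.
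\]
Pairs of units $(\alpha_1,\alpha_2)$ centralizing $(\gamma_1,\gamma_2)$ act by $u\mapsto\alpha_2u\alpha_1^{-1}$. The orbits give the surfaces, and the stabilizers give their automorphisms. Lift $u$ to $\cO$. In the basis $(1,u),(0,\Pi^j)$, an automorphism acts on $T$ by
\begin{equation}\label{eq:tri}
\begin{pmatrix}\alpha_1&0\\\Pi^{-j}(\alpha_2u-u\alpha_1)&\Pi^{-j}\alpha_2\Pi^j\end{pmatrix}\bmod\Pi.
\end{equation}
This matrix is triangular, so \eqref{eq:free} applies. Let $\omega\in\cO^\times$ have order $3$.

Let $p=2$, so that $\cO^\times\to(\cO/2)^\times$ is onto with kernel $\{\pm1\}$. For $\gamma=(1,-1)$ we have $j\le2$, and we may take $u=1$. For $j=1$ the stabilizer is $\{\alpha_1\equiv\alpha_2\bmod\Pi\}$, which gives the whole affine group of $\F_4$. For $j=2$ it is $\{\alpha_1=\pm\alpha_2\}$. For $\gamma=(-1,i)$ we have $j\le1$ and $u=1$, and the stabilizer for $j=1$ gives all unipotent matrices \eqref{eq:tri}.

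For $\gamma=(\omega^{\pm1},-\omega^{\mp1})$ only $j=0$ occurs. For $\gamma=(\omega^{\pm1},-\omega^{\pm1})$ we have $j\le2$ and $u\in\langle\omega\rangle$, so again we may take $u=1$. The stabilizer for $j>0$ is $\{\alpha_1=\pm\alpha_2\in\mu_6\}$.

Let $p=3$ and $\gamma=(-1,-\omega)$. Then $j\le1$, and for $j=1$ there are two orbits, the cosets of $\mu_4$ in $\F_9^\times$. The stabilizer is $\pm(\langle\omega\rangle\times\langle\omega\rangle)$. By \eqref{eq:tri}, $G_Y\simeq\F_3u+\F_3u^3$, which has order $3$ if $u\in\mu_4$ and order $9$ otherwise.

Reading $s$ from \eqref{eq:tri} with $\alpha=\gamma$, we obtain the following list.
\[
\begin{array}{c|c|l}
p&\gamma&(s,|G_Y|)\\\hline
2&(1,-1)&(5,3),\ (5,12),\ (1,2)\\
2&(-1,i)&(5,3),\ (1,4)\\
2&(\omega^{\pm1},-\omega^{\mp1})&(2,3)\quad\text{for each sign}\\
2&(\omega^{\pm1},-\omega^{\pm1})&(5,3),\ (2,3),\ (1,2)\quad\text{for each sign}\\
3&(-1,-\omega)&(10,4),\ (1,3),\ (1,9)
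\end{array}
\]
The numbers of surfaces, $3,2,8,3$, agree with \cite[Theorem 1.1]{XYZ}. Summing \eqref{eq:free} completes the proof of Theorem~\ref{thm:even}.
\end{proof}

\section{Computations in odd degree}\label{sec:odd}

We prove Theorem~\ref{thm:odd}. Formula \eqref{eq:free} applies throughout.

\subsection{The real Weil number}
This is the case treated in \cite{XY}, and we include a short derivation. Let $K=\Q(\sqrt p)$. Then $\End(Y)$ is an order in the quaternion $K$-algebra ramified only at the real places, and $\End(Y)_p=\Mat_2(O_{K,p})$. Since $\gamma=-1$, we have $s=p+1$.

Let $\Gamma_Y$ be the quotient of $\Aut(Y)$ by its intersection with $K$. The kernel of $\Gamma_Y\to G_Y$ is a finite $p$-group. A nontrivial element $x$ of this kernel gives a root of unity $x/\bar x\ne1$ congruent to $1$ modulo $\sqrt p$. So the kernel is trivial for $p\ge5$.

By Eichler's mass formula \cite{Vig}, the surfaces with maximal order contribute $\frac12h(p)\zeta_K(-1)$ to $\sum|\Gamma_Y|^{-1}$. If $p\equiv1\pmod4$, there are two more genera, with $2$-adic Tate modules $\Z_2[\sqrt p]\oplus O_{K,2}$ and $\Z_2[\sqrt p]^2$. Their stabilizers in $\GL_2(O_{K,2})$ have indices $9$ and $6$ if $2$ splits in $K$, and $15$ and $30$ if $2$ is inert. Their central units have index $u_p$ in $O_K^\times$. This accounts for the factor $\lambda$.

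For $p=2$ there is one surface, with $\Gamma_Y=S_4$. For $p=3$ there are two, with $\Gamma_Y$ equal to $S_4$ and to the dihedral group of order $24$; see \cite{LXY,Vig}. Since the kernel is a $p$-group and $G_Y\subset\PGL_2(\F_p)$, the groups $G_Y$ have orders $6$, $24$ and $8$ respectively.

\subsection{Squares of elliptic curves}
Here $\gamma$ is scalar on $L/\varpi L$, so $s=p+1$. By strong approximation, $G_Y\supset\PSL_2(\F_p)$. Determinants of automorphisms reduce to $\pm1$, and $-1$ occurs because $L$ is a direct sum of two ideals. Hence $|G_Y|$ is $(p^3-p)/2$ if $p\equiv1\pmod4$, and $p^3-p$ otherwise.

For $f=(x^2\pm px+p)^2$ with $p\le3$, the ring $R$ is $\Z[i]$ or $\Z[\zeta_3]$, and there is one lattice. For $f=(x^2+p)^2$, the number of lattices \cite{Yu} is $h(-p)$ if $p\not\equiv3\pmod4$, is $3$ if $p=3$, and is $(4-(\frac2p))h(-p)$ otherwise. The formulas follow.

\subsection{Quartic fields}
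Let $K=\Q(\varpi)$ be a quartic field. Suppose first that $f=x^4+p^2$ with $p\ge3$, or that $f=x^4+mx^2+p^2$ with $p\ge5$. Then $K$ is $\Q(i,\sqrt{2p})$ or $\Q(\zeta_3,\sqrt m)$, and it has $2w$ roots of unity, with $w=2$ or $3$. Let $Q\in\{1,2\}$ be its Hasse unit index. Herglotz's formula \cite{Her} states that $h_K$ is $Q/2$ times the product of the class numbers of the three quadratic subfields.

The order $R$ is maximal at $p$, and $L/\varpi L\simeq\Z[\gamma]/p$. Thus $s$ is $1+\chi_4$ or $1+\chi_3$. The map $x\mapsto x/\bar x$ on $(\Z[\gamma]/p)^\times$ has kernel $\F_p^\times$, and reduction is injective on roots of unity. For an $O_K$-lattice we therefore get $G_Y\simeq\{u/\bar u:u\in O_K^\times\}$, which has order $Qw$. So these lattices contribute $(q+1-s)h_K/(Qw)$, and $Q$ cancels.

Comparing discriminants shows that $R=O_K$, except when $f=x^4+mx^2+p^2$ with $m\equiv1\pmod4$. In that case $R=\Z[\zeta_3]+2O_K$, and the remaining lattices are invertible over $R$. There are $3h_K/[O_K^\times:R^\times]$ of them. The index divides $3$, and the square of any unit is a real unit times a root of unity. So the index is $u_p$ for $m=p$ and $u_{3p}$ for $m=-p$. Since $\zeta_3\in R$, the group $G_Y$ still has order $3Q$. This accounts for $\kappa_m$.

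The other quartic cases have $p\le5$ and $h_K=1$.
\begin{itemize}
\item For $p=2$, the field is $\Q(\zeta_3,\sqrt{\pm2})$ or $\Q(\zeta_{12})$, and $R=O_K$. We have $L/\varpi L=\F_4=\F_2[\gamma]$, so $(s,|G_Y|)=(0,3)$.
\item For $p=5$, we have $R=\Z[\gamma]=\Z[\zeta_5]$ and $L/\varpi L=R/\sqrt5$, so $(s,|G_Y|)=(1,5)$.
\item For $f=x^4+3x^2+9$, we have $O_K=\Z[\zeta_{12}]$ and $R=\Z[\zeta_3]+\sqrt3\,O_K$. The units of $O_K$ map onto $\F_9^\times$, by the proof of Proposition~\ref{prop:quartic}. So the only lattices are $O_K$ and $R$, with $L/\varpi L=\F_9$ and $\Z[\gamma]/3$. They give $(s,|G_Y|)=(4,4)$ and $(1,3)$.
\end{itemize}

\subsection{The non-isotypic cases}
These occur for $p\le3$. The ring $R$ is the fiber product of its two projections $R_1,R_2$ over a finite ring $Z$, given by
\[
\begin{array}{c|ccc}
f&(x^2+p)(x^2\pm px+p)&x^4+4&x^4-3x^2+9\\\hline
Z&\F_p&\Z[i]/(1+i)^3&\Z[\zeta_3]/2\sqrt{-3}
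\end{array}
\]
An $R$-lattice is obtained by gluing an $R_1$-lattice and an $R_2$-lattice along a quotient of $Z$. Since $R_2^\times\to Z^\times$ is onto, the gluing map does not affect the isomorphism class. Each $R_i$ has one class of lattices, except that $\Z[\sqrt{-3}]$ has two.

If there is no gluing at $p$, then $\gamma$ acts trivially on $L/\varpi L=\F_p\times\F_p$, and $|G_Y|=p-1$. If the gluing at $p$ is maximal, then $L/\varpi L=\F_p[\gamma]/(\gamma-1)^2$, and $(s,|G_Y|)=(1,p)$. These two kinds of lattices contribute $(q-p)/(p-1)$ and $q/p$. Each kind occurs once for $p=2$ and twice for $p=3$.

For $f=x^4+4$ there remain the two orders $L$ glued modulo $1+i$ and modulo $2$. For both, $L/\varpi L=L/(1+i)L\simeq\F_2[t]/(t^2)$, and $\gamma$ acts trivially. The unit $(1,i)$, respectively $(1,-1)$, acts nontrivially. So each contributes $(q-2)/2$. This proves Theorem~\ref{thm:odd}.

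\section{Main terms in higher dimensions}\label{sec:high}

\subsection{Cyclic Dieudonn\'e modules}
We use covariant modules over the completed Dieudonn\'e ring $\D=W(k)[[F,V]]$, whose maximal ideal is $\mathfrak m=(F,V)$. The $a$-number is $\mathbf a(M)=\dim_kM/\mathfrak mM$, and it is unchanged by duality.

A supersingular $M$ is superspecial exactly when it is stable under $\tau=F^{-1}V$. So its \emph{hull} $\sum_{j\ge0}\tau^jM$ is the smallest superspecial lattice containing it. For $Y\in\Ssp_d(k)$ with module $N$, let $\cS(Y)$ be the set of Dieudonn\'e lattices with hull $N$. The hull is canonical, so
\begin{equation}\label{eq:hull}
\Ss_d(k)\simeq\coprod_{Y\in\Ssp_d(k)}\Aut(Y)\backslash\cS(Y).
\end{equation}

Put $D=d(d-1)/2$, and let $\mathrm p(\ell)$ be the partition function. Part (1) of the next lemma is well known; compare \cite{LO,Vie}. Part (2) adapts the usual cell count for the punctual Hilbert scheme of a surface. Yun \cite{Yun} uses such counts to bound numbers of lattices.

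\begin{lem}\label{lem:cyc}
Let $M=\D v$ be supersingular of rank $2d$, with hull $N$.

{\rm(1)} The lattice $M$ has colength $D$ in $N$ and contains $F^{d-1}N$.

{\rm(2)} At most $\mathrm p(\ell)q^{\ell-1}$ Dieudonn\'e lattices contain $M$ with colength $\ell\ge1$.
\end{lem}

\begin{proof}
(1) The vectors $v,\tau v,\dots,\tau^{d-1}v$ form a basis of $N/FN$. So the elements $F^{j-i}V^iv=F^j\tau^iv$ with $0\le i\le j$ are independent in $F^jN/F^{j+1}N$ for $j<d$, and span it for $j\ge d-1$. Hence the $j$-th graded piece of $M$ has dimension $\min(j+1,d)$.

(2) The dual of $M$ is cyclic, so it suffices to count the left ideals $I\subset\D$ of colength $\ell$. Put $I_j=\{x:V^jx\in I\}$, and let $(F^{b_j})$ be its image in $\D/V\D=k[[F]]$. Then $b_0\ge b_1\ge\cdots$ is a partition of $\ell$. We have $I_j=VI_{j+1}+\D x$ for some $x\in I_{j+1}$ congruent to $F^{b_j}$ modulo $V$. Given $I_{j+1}$, there are at most $|VI_{j+2}/VI_{j+1}|=q^{b_{j+1}}$ choices for $x$ modulo $VI_{j+1}$. So each partition gives at most $q^{\ell-b_0}$ ideals.
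\end{proof}

Over $\bar k$, the group $\Aut(Y)$ permutes the cyclic lattices with hull $N\otimes W(\bar k)$. Let $H_Y$ be the resulting permutation group, which is finite by Lemma~\ref{lem:cyc}(1). The kernel of this action is studied in \cite{Vie2,PSV}. Define
\begin{equation}\label{eq:c}
c=\sum_{Y\in\Ssp_d(k)}|H_Y|^{-1}.
\end{equation}
By Section~\ref{sec:lat}, this depends only on $p$, $d$ and the parity of $a$.

\begin{proof}[Proof of Theorem~\ref{thm:high}(1)]
Fix $Y$. Over $\bar k$, the space $N/FN$ has $O(1)$ proper $\tau$-stable subspaces, and the image of $M\in\cS(Y)$ lies in none of them. So a proportion $1+O(1/q)$ of the vectors $v\in M$ satisfy $\D v\in\cS(Y)$. The generators of such a lattice $\D v$ have Haar measure $q^{-D}(1-1/q)$ in $N$. Hence a lattice $M\in\cS(Y)$ of colength $D-\ell$ contains $q^\ell(1+O(1/q))$ cyclic members of $\cS(Y)$.

Taking $M=N$, we find $q^D(1+O(1/q))$ cyclic members in all. Double counting with Lemma~\ref{lem:cyc}(2) shows that there are $O(q^{D-1})$ other members.

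Let $g\in\Aut(Y)$ be nontrivial in $H_Y$. The vectors $v$ with $\D v\in\cS(Y)$, taken modulo $F^dN$, are the $k$-points of an open subset of a perfect affine space. The condition $gv\in\D v$ defines a proper closed subset of it. Over $\bar k$ this subset does not depend on $a$. By the trace formula and Deligne's bound, it contains a proportion $O(1/q)$ of the $k$-points. So all but $O(q^{D-1})$ members of $\cS(Y)$ lie in orbits of size $|H_Y|$. Now apply \eqref{eq:hull}.
\end{proof}

\subsection{The size of an isogeny class}

\begin{lem}\label{lem:simple}
A simple supersingular isogeny class of dimension $d$ has at most $q^{d^2/2}(qd)^{O(d)}$ members, with an absolute implied constant.
\end{lem}

\begin{proof}
If $\pi$ is real, then $d\le2$, and the known count of elliptic curves and Theorem~\ref{thm:surf} give $q^{O(1)}$. Otherwise let $K=\Q(\pi)$. By Tate's formula for the invariants, the endomorphism algebra is $K$, or a quaternion $K$-algebra ramified at every $\mathfrak p\mid p$.

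By Section~\ref{sec:lat}, the superspecial members are the lattices in a simple module over an order $\mathcal R$, equal to $\Z[\gamma]\otimes\cO^{\mathrm{opp}}$ or $\Z[\varpi,\gamma]$. The module stays simple at each $\mathfrak p\mid p$. Choose a maximal order $\cM\supset\mathcal R$. It lies in the trace dual of $\mathcal R$ over $\Z[\gamma]$, so $2p\cM\subset\mathcal R$.

There are $h_K$ classes of $\cM$-lattices. The field $K$ has degree at most two over $\Q(\gamma)$, with relative discriminant dividing $4p$, so Minkowski's bound gives $h_K\le(pd)^{O(d)}$. An $\mathcal R$-lattice $L$ lies between $2p\cM L$ and $\cM L$. Modulo $2p\cM L$ it is generated by four elements over $\Z[\gamma]$. So there are $(pd)^{O(d)}$ superspecial members $Y$. By \eqref{eq:hull}, it remains to prove $|\cS(Y)|\le q^{D+O(d)}$.

Let $N^+=\bigoplus N^+_{\mathfrak p}\supset N$ be the Dieudonn\'e module corresponding to $\cM L$. Take $M\in\cS(Y)$ and a Haar-random $v\in M$. Let $j_{\mathfrak p}$ be the largest $j$ with $v_{\mathfrak p}\in p^jN^+_{\mathfrak p}$. The projection of $M$ is not contained in $pN^+_{\mathfrak p}$, so $j_{\mathfrak p}$ has mean at most $1$.

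The $\cM_{\mathfrak p}$-lattices form a chain, and $p^2\cM_p\subset\mathcal R_p$. So the hull of $\D v$ contains $\bigoplus p^{j_{\mathfrak p}+3}N^+_{\mathfrak p}$, and its colength in $N$ has mean at most $8d$. By Lemma~\ref{lem:cyc}(1), at least half of the $v\in M$ generate a lattice $M'$ of colength at most $D'=D+16d$ in $N$. Summing over these cyclic lattices gives
\[
\sum_{M'\subset M}q^{-\mathrm{length}(M/M')}\ge\tfrac12.
\]
There are at most $2q^{D'}$ such lattices $M'$ in $N$, as one sees from the measures of their sets of generators. Sum over $M$ and apply Lemma~\ref{lem:cyc}(2). This gives $|\cS(Y)|\le4q^{D'}\sum_{\ell\le D'}\mathrm p(\ell)=q^{D+O(d)}$.
\end{proof}

For abelian varieties $A,B$ over $k$, put $P(A,B)=\prod_{\alpha\ne\beta}|1-\alpha/\beta|$, where $\alpha$ and $\beta$ run over their Frobenius eigenvalues with multiplicity. Let $\Delta(A,B)\ge1$ be the absolute value of the determinant of the trace pairing between $\Hom(A,B)$ and $\Hom(B,A)$. Milne \cite[Theorem 3]{Mil} proved that
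\begin{equation}\label{eq:milne}
|\Ext^1_k(A,B)|\,\Delta(A,B)=q^{\dim A\dim B}P(A,B).
\end{equation}
In the supersingular case the ratios $\alpha/\beta$ are roots of unity, so $P(A,B)$ is a positive integer.

\begin{proof}[Proof of Theorem~\ref{thm:high}(2)]
Note that $2d\le e\le4d^2$.

\emph{Upper bound.} Order the simple factors of $\cI$, repeated with multiplicity, and let their dimensions be $d_1,\dots,d_r$. Every $X\in\cI$ is the last term of a \emph{tower} of extensions
\[
0\to A_j\to X_j\to X_{j-1}\to0,\qquad X_0=0,\quad X_r=X,
\]
with $A_j$ isogenous to the $j$-th factor. Given $X_{j-1}$ and $A_j$, the number of extension classes is at most
\[
B_j=q^{d_j\dim X_{j-1}}P(X_{j-1},A_j).
\]
Put $P=P(X,X)$. By Lemma~\ref{lem:simple}, the number of towers is at most
\begin{equation}\label{eq:towers}
q^{d^2/2}P^{1/2}(qd)^{O(d)}.
\end{equation}

For $0<t<1$ and $|z|=1$ we have $|1-z|\le t^{-1/2}|1-tz|$. Also $\sum_{\alpha,\beta}\log|1-t\alpha/\beta|\le0$, as one sees by expanding the logarithm. By Tate's theorem, exactly $e$ of the pairs have $\alpha=\beta$. With $t=1/(1+\delta)$ we get
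\begin{equation}\label{eq:energy}
\log P\le2d^2\delta+e\log(1+1/\delta)\qquad(\delta>0).
\end{equation}
The choice $\delta=\sqrt e/d$ gives $\log P\le3d\sqrt e$, as needed.

\emph{Lower bound.} Let $N$ be the module of a superspecial member. Put $t=\lceil d/\sqrt e\rceil$ and $\rho=\lfloor d/t\rfloor$. For any $v_1,\dots,v_\rho\in N$, the lattice $M=F^tN+\sum\D v_i$ has colength at least
\[
td-\rho t(t+1)/2\ge d(t-1)/2.
\]
So at least $q^{\rho d(t-1)/2}$ different lattices $M$ arise. An isomorphism $g$ from $M$ to another of them lies in $p^{-t}\End(N)$, and $gM$ depends only on $g$ modulo $p^t\End(N)$. Hence each isomorphism class occurs at most $p^{2te}$ times. Therefore
\[
\log_q|\cI|\ge\rho d(t-1)/2-2te=d^2/2-O(d\sqrt e).\qedhere
\]
\end{proof}

\subsection{Growth in the dimension}
To remove $P^{1/2}$ from \eqref{eq:towers}, we restrict the extension classes. In the next two lemmas all varieties are supersingular, and $A$ is simple of dimension $b$.

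\begin{lem}\label{lem:anum}
Put $\rho=\mathbf a(X')$ and $h=\rank\Hom(X',A)$.

{\rm(1)} The proportion of classes in $\Ext^1(X',A)$ whose middle term has $a$-number $\rho+\kappa$ is at most $p^hq^{\kappa(b-\rho)}$.

{\rm(2)} A nonzero $g\in\End(A)$ kills at most $q^{\rho\,v_p(\deg g)}P(X',A)$ classes.

{\rm(3)} The multiplicity of $A$ in $X'$ is at most $a\rho$.
\end{lem}

\begin{proof}
Let $M'$ and $M$ be the modules of $X'$ and $A$. Lifting a minimal presentation of $M'/VM'$ over $k[[F]]$ gives a minimal resolution $0\to\D^\rho\to\D^\rho\to M'\to0$. So $\mathcal E=\Ext^1_\D(M',M)$ is the cokernel of a $\Z_p$-linear endomorphism of $M^\rho$, whose image lies in $(\mathfrak mM)^\rho$ and whose kernel has rank $h$. In particular $h\le2ab\rho$. Since $\rank\End(A)\ge2b$, this gives (3).

By Tate's theorem, the $p$-part of $\Ext^1(X',A)$ is the torsion subgroup of $\mathcal E$. Indeed, both have $p^n$-torsion $\Hom(M',M/p^n)/\Hom(M',M)$. As $\mathcal E$ has rank $h$, the image of its torsion in $(M/\mathfrak mM)^\rho$ has index at most $p^h$. The number $\kappa$ is the codimension of the span of the resulting $\rho$ vectors. There are at most $q^{\kappa b}$ subspaces of codimension $\kappa$, and (1) follows.

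On $\mathcal E$ we have $|\ker g|\le|\operatorname{coker}g|\le|M/gM|^\rho$. By \eqref{eq:milne}, the prime-to-$p$ part of $\Ext^1(X',A)$ has order at most $P(X',A)$. This gives (2).
\end{proof}

Fix a simple isogeny factor of $X$, of multiplicity $m$. Let $\mu$ be the minimum of $v_p(\deg f|_A)$ over all subvarieties $A\subset X$ isogenous to this factor and all $f:X\to A$ with $f|_A\ne0$. Call $A$ \emph{minimal} if it attains $\mu$.

\begin{lem}\label{lem:min}
There is an absolute constant $C$ such that, for minimal $A$,
\[
\Delta(X/A,A)\ge(16q)^{-b^2}p^{(m-1)(\mu-Cb/p)/9}.
\]
\end{lem}

\begin{proof}
We may assume $m>1$. Put $H'=\Hom(X/A,A)$, and let $H$ be the image of $\Hom(A,X)$ in $\Hom(A,X/A)$. Its index is at most $|\Ext^1(A,A)|\le(16q)^{b^2}$. So it suffices to bound from below the $p$-part of the determinant $\Delta_0$ of the pairing between $H'$ and $H$.

For $f\in H'$ and $i:A\to X$ with $fi\ne0$, the restriction of $if$ to $i(A)$ has the same degree as $fi$. Hence $v_p(\deg fi)\ge\mu$. Choose a maximal order $\cM\supset\End(A)_p$. The pairing stays integral when $H'_p$ and $H_p$ are enlarged to $\cM$-lattices.

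Suppose that the endomorphism algebra of $A$ is a division algebra at each $\mathfrak p\mid p$. The composites $fi$ generate a two-sided ideal $g\cM$. Then $g^{-1}\cM H'$ pairs integrally with $H\cM$, so $v_p(\Delta_0)\ge(m-1)v_p(\deg g)$.

Take Haar-random $f\in H'_p$ and $i\in H_p$. At a given $\mathfrak p$, the element $g^{-1}fi$ lies in $p^j$ times the maximal ideal with probability at most $(j+2)p^{-j-1}$. Indeed, this event forces a primitive $\Z_p$-valued bilinear form to vanish modulo $p^{j+1}$. Since $v_p(\deg p)=2b$, the mean of $v_p(\deg fi)-v_p(\deg g)$ is at most $2b\sum_{j\ge0}(j+2)p^{-j-1}\le Cb/p$. Thus $v_p(\deg g)\ge\mu-Cb/p$.

In the remaining case, $a$ is odd and $\pi=\sqrt q$. Using the hull, we may take $\cM=\Mat_2(\Z_p[\sqrt p])$ with $p\cM\subset\End(A)_p$. Composites from the enlarged lattices then satisfy $v_p(\deg)\ge\mu-8$. They are described by a square matrix of size $2m-2$ over $\Z_p[\sqrt p]$, and the exponents of its two smallest elementary divisors add up to at least $\mu-8$. So $v_p(\Delta_0)\ge(m-1)(\mu-8)$. Since the center is ramified at $p$, also $v_p(\Delta_0)\ge m-1$. Together these give $v_p(\Delta_0)\ge(m-1)\mu/9$.
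\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}(3)]
Fix $q$. There are simple supersingular varieties of arbitrarily large dimension $b$. A power of one of them, times fewer than $b$ elliptic curves, gives a class of dimension $d$ with $e\le4d^2/b+4b^2$. So part (2) gives the lower bound.

There are $d^{O(d)}$ supersingular isogeny classes, since each is given by $2d$ roots of unity of order $O(d^2)$. So it suffices to bound each class. The estimate $P\le2^{4d^2}$ in \eqref{eq:towers} gives the bound with $16q$. It remains to prove $|\cI|\le q^{d^2/2+o(d^2)}$ for $q\ge q_0$.

\emph{Reductions.} Let $A,A'$ be simple of dimensions $b\le b'$. The numbers $\alpha^2/q$ attached to $A$ are the roots of one cyclotomic polynomial, each taken at most four times, and likewise for $A'$. Moreover $1-z$ divides $1-z^2$. The formulas for cyclotomic resultants \cite{Apo} and discriminants therefore give $\log P(A,A')=O(b\log2b')$.

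So the pairs involving a factor of dimension greater than $\sqrt d$ contribute $o(d^2)$ to $\log P$. Placing these factors last in the tower, we reduce to bounding the class formed by the remaining factors. Part (2) disposes of classes with $e=o(d^2)$. Passing to a subsequence, we may thus assume that all $d_j=o(d)$ and that $\epsilon=e/d^2$ is bounded away from $0$. Put
\[
\theta=\min\bigl(1,\,2(\epsilon/a)^{1/3}\bigr).
\]
If $q$ is large, then $p$ or $a$ is large, so we may assume $\theta\le p/(12C)$.

Order the factors in rounds, where round $m$ contains one copy of each simple class of multiplicity at least $m$. Then the multiplicity $m_j$ of $A_j$ in $X_j$ is nondecreasing in $j$. So is $\rho_j=\mathbf a(X_j)$.

\emph{Varieties with $\mathbf a(X)>\theta d$.} These exist only if $\theta<1$, and then $a\theta^2d^2=8e/\theta$. There are at most $2^d$ sequences $\kappa_j=\rho_j-\rho_{j-1}$. For each of them apply Lemma~\ref{lem:anum}(1) at every step. The ranks $h$ add up to at most $e/2$, and
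\[
\sum_j\kappa_j(\rho_{j-1}-d_j)=\mathbf a(X)^2/2+o(d^2).
\]
So the bound \eqref{eq:towers} improves by a factor $p^{e/2-a\theta^2d^2/2+o(d^2)}\le p^{-e/\theta+o(d^2)}$.

\emph{Varieties with $\mathbf a(X)\le\theta d$.} Construct the tower downward from $X$, choosing each $A_j\subset X_j$ minimal. Consider a step with $\dim X_{j-1}\ge d/3$, and put $\mu_0=d_j/(6\theta)$.

If $\mu\le\mu_0$, the extension class is killed by some $g=f|_{A_j}$ with $v_p(\deg g)\le\mu_0$. For the $p$-part of the class, only $g$ modulo $p^{\lfloor\mu_0\rfloor}$ matters, which leaves $\exp(O(d_j^2))$ choices. By the proof of Lemma~\ref{lem:anum}(2), the number of such classes is at most $B_jq^{-dd_j/6}\exp(O(d_j^2))$. Here $ad\ge(m_j-1)/\theta$ by Lemma~\ref{lem:anum}(3).

If some extension of $X_{j-1}$ by a minimal $A_j$ has $\mu>\mu_0$, then Lemma~\ref{lem:min} and \eqref{eq:milne} bound the whole group $\Ext^1(X_{j-1},A_j)$. In either case, the number of classes that occur is at most
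\[
B_j\,p^{-(m_j-1)d_j/(108\theta)}\exp(O(d_j^2)).
\]
A simple factor has endomorphism algebra of dimension at most $4d_j$, so $\sum_j(m_j-1)d_j\ge e/8-d$. Since $m_j$ is nondecreasing, the steps under consideration carry at least half of this sum. Also $\sum d_j^2=o(d^2)$.

\emph{Conclusion.} Both cases improve \eqref{eq:towers} by a factor $p^{-c_1e/\theta+o(d^2)}$, with an absolute constant $c_1>0$. We have $e/\theta\ge\frac12a^{1/3}\epsilon^{2/3}d^2$. On the other hand, \eqref{eq:energy} with $\delta=\epsilon\le4$ gives $\log P\le c_2\epsilon^{2/3}d^2$, with $c_2$ absolute. Hence
\[
\log|\cI|\le\tfrac12d^2\log q+\tfrac12\epsilon^{2/3}d^2\bigl(c_2-c_1a^{1/3}\log p\bigr)+o(d^2).
\]
The factor in parentheses is negative for all but finitely many $q$.
\end{proof}

\end{document}
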